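\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Exact spinon weight and shadow band intensity in the one--dimensional large $U$ Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically the spin part of the spectral functions of the infinite $U$ Hubbard chain, which has so far been obtained numerically. The amplitudes for adding a site to a Heisenberg ring, or removing one, are ratios of determinants. For one--spinon final states we prove that they have a closed form in the thermodynamic limit. The spinon branch is sharp, and carries 83\% of the addition and 87\% of the removal weight. With further input from field theory, which we do not prove, this fixes the absolute intensity of the main and shadow bands at any filling.
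\end{abstract}

\maketitle

The Bethe ansatz gives the excitation energies of the one--dimensional Hubbard model, but a photoemission spectrum also depends on matrix elements, which are much harder to obtain. The problem is simplest at large $U$, where the eigenstates factorize~\cite{OS}. Penc, Hallberg, Mila and Shiba used this to write the spectral functions as a convolution of a charge and a spin part, and found the shadow band~\cite{PHMS}. The charge part is now known in terms of Fredholm determinants~\cite{fredholm}, and the exponents of the singularities are known as well~\cite{exponents}. Amplitudes at finite $U$ have recently been constructed within pseudofermion theory, leaving out final states with complex spin rapidities~\cite{bozi}.

The spin part requires overlaps between Heisenberg rings of different lengths. Analytical results exist for $XY$~\cite{PHMS} and inverse--square~\cite{talstra} exchange. For the Heisenberg chain itself, the evaluations that we know of are numerical~\cite{PHMS,long,talstra,kulka}, and bosonization leaves the prefactor undetermined~\cite{MFG}. The known spinon form factors~\cite{JM,KK,MO} concern operators that conserve the number of sites.

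In this paper we calculate these overlaps, and apply the result to two models with $N$ electrons on $L$ sites:

i) the Hubbard model with hopping $t$ in the limit $U\to+\infty$;

ii) the model of Xiang and d'Ambrumenil~\cite{XA}, in which consecutive spins interact through an isotropic exchange $J$, whatever the number of holes between them. It reduces to i) for $J\to0$.

In both cases an eigenstate is the product of a state of free spinless fermions and an eigenstate of the ring $J\sum_i({\bf S}_i\cdot{\bf S}_{i+1}-\frac14)$. The momentum $Q$ of the spins twists the boundary condition of the fermions. We take $N=2M$ with $M$ odd, so that $Q=\pi$ in the ground state. The addition (lower Hubbard band) and removal spectra are~\cite{PHMS}
\begin{align}
A(k,\omega)&=\sum_{Q,\omega',\sigma}C_\sigma(Q,\omega')A_Q(k,\omega-\omega'),\nonumber\\
B(k,\omega)&=\sum_{Q,\omega',\sigma}D_\sigma(Q,\omega')B_Q(k,\omega-\omega').
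\label{conv}
\end{align}
Here $A_Q$ and $B_Q$ are the spinless spectra for a change of twist from $\pi$ to $Q$. The functions $C_\sigma$ and $D_\sigma$ are the distributions, in momentum and energy, of the weights
\begin{align}
w_+&=|\langle\chi_{N+1}|\hat Z^\dagger_{0,\sigma}|\chi_N^{\rm GS}\rangle|^2,\nonumber\\
w_-&=|\langle\chi_{N-1}|\hat Z_{0,\sigma}|\chi_N^{\rm GS}\rangle|^2,
\end{align}
where $\hat Z^\dagger_{0,\sigma}$ inserts a site with spin $\sigma$. The weights do not depend on $\sigma$ and sum to $1$ and $\frac12$, respectively. Upper signs will always refer to addition.

A ring of odd length has a branch of one--spinon states~\cite{FT}, labeled by $|q|<\pi/2$, with $Q=\pi+q$ for addition and $Q=q$ for removal. Our main result is that for these states
\begin{align}
\lim_{N\to\infty}Nw_\pm&=W_\pm(q)=\frac{e^{\pm\Theta(q)}}{\sqrt{2\cos q}},\label{main}\\
\Theta(q)&=\frac1\pi\int_{|q|}^{\pi/2}\ln\tan\Big(\frac\pi4+\frac x2\Big)dx,\nonumber
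\end{align}
uniformly on compact subsets of $|q|<\pi/2$.

We begin with a finite ring of $\ell$ sites. Let $L_j(u)=(u-\frac i2+i{\cal P}_j)/(u+\frac i2)$, where ${\cal P}_j$ exchanges spin $j$ with an auxiliary spin. Let ${\cal B}(u)$ be the $(1,2)$ element of $L_0\cdots L_{\ell-1}$, and put $|x\rangle_\ell=\prod_k{\cal B}(x_k)|\!\uparrow\cdots\uparrow\rangle$. For arbitrary parameters $x_k$,
\begin{align}
\hat Z_{0,\uparrow}|x\rangle_{\ell+1}&=|x\rangle_\ell,\nonumber\\
{\cal T}\hat Z^\dagger_{0,\downarrow}|x\rangle_\ell&=|x\cup\{i/2\}\rangle_{\ell+1},
\label{insert}
\end{align}
where ${\cal T}$ is the translation by one site. The first relation holds because $(L_0)_{11}$ is diagonal and equals one on an up spin, while $(L_0)_{12}\propto S_0^-$. The second follows from $L_j(i/2)={\cal P}_j$, which gives ${\cal B}(i/2)={\cal T}S_0^-$~\cite{KMT}.

For a set of $m$ roots $\lambda_j$ we define $P(u)=\prod_j(u-\lambda_j)$ and
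\begin{align}
a(u)&=\Big(\frac{u-i/2}{u+i/2}\Big)^{\ell}\frac{P(u+i)}{P(u-i)},\nonumber\\
\tau(u)&=[1+a(u)]\frac{P(u-i)}{P(u)}.
\end{align}
If the Bethe equations $a(\lambda_j)=-1$ hold, the modulus of the scalar product of $|\lambda\rangle_\ell$ with any $|x\rangle_\ell$ having $m$ parameters is given by Slavnov's formula~\cite{slavnov},
\begin{align}
{\cal S}(x)&=\left|\frac{\prod_kP(x_k-i)\,\det{\cal M}_j(x_k)}{\prod_{j<k}(\lambda_j-\lambda_k)(x_j-x_k)}\right|,\label{slav}\\
{\cal M}_j(u)&=\frac{1+a(u)}{u-\lambda_j}-\frac{a(u)}{u-\lambda_j+i}-\frac1{u-\lambda_j-i}.\nonumber
\end{align}
From now on $\lambda$ denotes the $M$ roots of the ground state, and a tilde marks the quantities of the final state. The latter has spin $\frac12$. Its roots $\mu$ number $M$ for addition and $M-1$ for removal. Eq.~(\ref{insert}) gives
\begin{equation}
w_\pm=\frac{{\cal S}(x)^2}{{\cal S}(\lambda)\,\tilde{\cal S}(\mu)},\qquad
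x=\begin{cases}\mu&(+),\\ \mu\cup\{i/2\}&(-).\end{cases}
\label{finite}
\end{equation}
This holds for any number of spinons and for complex roots, provided that the roots are distinct and different from $\pm i/2$.

To take the limit of Eq.~(\ref{finite}) we extract a Cauchy determinant, an idea due to Refs.~\cite{IKMT,KK}, and use contour integrals of the type introduced in Ref.~\cite{DDV}. The difficulty in zero field is that the outermost roots move to infinity without becoming dense. We therefore control them explicitly, in four steps. Throughout, $q$ tends to a point inside $(-\pi/2,\pi/2)$, $c$ denotes a positive constant, and $\lesssim$ means an inequality up to a constant factor.

(a) We first locate the roots. Let $\phi(u)=1/[2\pi(u^2+\frac14)]$ and $K=\phi*\phi=1/[\pi(1+u^2)]$. For real roots $a=e^{i\xi}$, with
\begin{equation}
\xi=\ell\,(\pi+2\arctan2u)-2\pi K*\nu_0,
\end{equation}
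where $\nu_0(u)$ is the number of roots below $u$. The function $\xi$ runs from $0$ to $2\pi(\ell-m)$. In the ground state each of the levels $\xi=(2I-1)\pi$, $I=1,\dots,\ell-m$, is occupied by exactly one root~\cite{YY}. In a one--spinon state one level $I_h$ is empty, and the hole $h$ is a real point where $\xi$ takes that value. Such solutions exist, because the Bethe equations make the Yang--Yang action stationary and this action grows linearly in every direction. Summing the equations gives the momentum $\pi m+q$, with $q=\pi(m+2-2I_h)/\ell$.

Let $\nu$ count the roots together with the hole, and set $s=2\pi\nu-\xi$. Inverting $1+K$ gives
\begin{equation}
\xi=\xi_0-G*s,\qquad \xi_0=\ell p_0(u)+\gamma(u-h),
\label{nlie}
\end{equation}
where the $\gamma$ term is absent in the ground state. Here $p_0=2\arctan e^{\pi u}$, $G=\phi*p_0'/2\pi$ and $\gamma(u)=2\pi\int_{-\infty}^uG$. The kernel $G$ has Fourier transform $1/(1+e^{|\kappa|})$. It is positive, even and decreasing in $|u|$, with $\int G=\frac12$ and $G(0)=\ln2/\pi$. At large $u$, $G=O(u^{-2})$, and each derivative gains a power of $1/u$.

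We claim that $\bar s\equiv\sup|s|\le\pi$ for large $N$. Since every level is used exactly once,
\begin{equation}
\inf_{v\ge u}\xi(v)-\pi\le2\pi\nu(u)\le\sup_{v\le u}\xi(v)+\pi.
\label{count}
\end{equation}
If $\bar s>4\pi$, there are thus points $v<u$ with $\xi(v)-\xi(u)\ge\bar s-2\pi$. By Eq.~(\ref{nlie}) this means
\[
[G*(\bar s-s)](u)+[G*(\bar s+s)](v)+[\xi_0(u)-\xi_0(v)]\le2\pi,
\]
where all three terms are nonnegative. As $\xi'\ge-2G(0)\bar s$, we also have $u-v>1$. The third term then forces both points into the same far tail. By reflection we may take it to be the left one, so that $\xi_0(v)=O(1)$. To the left of $v$ we have $-s\le\xi\le\bar s/2+O(1)$, so the second term is at least $\bar s/8-O(1)$. Hence $\bar s=O(1)$.

It follows that $h$ stays bounded, with $1/\cosh\pi h\to\cos q$, and that $\xi'$ can vanish only in the far tails, where $\ell p_0'=O(1)$. Consider the left tail, in which $\gamma$ and the contribution of the right half line to $G*s$ are $o(1)$. Let $s_\pm=\max[\pi,\sup_{u\le0}(\pm s)]$, and let $u_*$ be the largest negative zero of $\xi'$, if there is one. At that point $\ell p_0'\le G(0)(s_++s_-)+o(1)$ and $p_0'\simeq\pi p_0$. Therefore
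\[
\xi(u)\le H\equiv0.08\,(s_++s_-)+s_-/2\qquad(u\le u_*).
\]
On the left half line $\xi$ drops by at most $(s_++s_-)/2+o(1)$. Eq.~(\ref{count}) then gives $s_+\le s_-+2\pi+o(1)$, and so $H<s_-$. But $-s\le\xi\le H$ for $u\le u_*$, and $-s\le\pi$ for $u_*<u\le0$ by Eq.~(\ref{count}). Thus $s_-=\pi$ and $H<\pi$. The same holds on the right, so every level is crossed only once. Consequently $|s|\le\pi$ between the extreme roots. Outside them, $|s|\le\max(\pi,\bar s/2)$ by Eq.~(\ref{nlie}). This proves the claim. In particular, $2\pi\nu$ is the multiple of $2\pi$ nearest to $\xi$.

Now define $\Lambda\simeq\pi^{-1}\ln N$ by $Np_0(-\Lambda)=\pi/3$, and let $\zeta=e^{\pi(\Lambda-|\re u|)}$. Since $|G'*s|\le2\ln2$ and $\ell p_0'(\Lambda)\to\pi^2/3$, we have $\zeta\lesssim\xi'\lesssim\zeta$ for $|u|\le\Lambda$. For $|u|\ge\Lambda$ we have $|s|\le5\pi/6+o(1)$, so there are no roots there. All derivatives of $\xi$ are $O(1+\zeta)$ in $|\im u|\le\frac14$. Hence, for a small fixed $\eta$, the only zeros of $1+a$ in the strip $|\im u|\le\eta$ are the roots and the hole. Moreover,
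\begin{equation}
b(u)\equiv\frac1{1+a(u)}-\theta(\im u)=O(e^{-c\zeta})
\label{bbound}
\end{equation}
on the boundary ${\cal C}$ of the strip, and on the boundary ${\cal C}_0$ of its part $|\re u|\le\Lambda$. Contours are counterclockwise, and $\theta$ is the step function.

Finally, $s$ is a periodic function of $\xi$ with zero mean. One integration by parts shows that $s\to0$ weakly on bounded intervals, and that for $|u|\le\Lambda$
\begin{equation}
|G^{(j)}*s|\lesssim(1+\Lambda-|u|)^{-j-1},\qquad j=0,1.
\label{decay}
\end{equation}

(b) Next we compare the two states. Let $y_1<\dots<y_M$ be the roots $\mu$ for addition, and the roots together with $h$ for removal. Put $F(u)=\sum_k[\theta(u-y_k)-\theta(u-\lambda_k)]$ and
\begin{align}
\delta&=\tilde\xi-\xi-2\pi\theta_+(u-h),\nonumber\\
f&=\gamma(u-h)\pm p_0(u)-2\pi\theta_+(u-h),
\end{align}
where $\theta_+=\theta$ for addition and $\theta_+=0$ for removal. Note that $f=O(1/u)$ and $|f|<3\pi/2$. Eq.~(\ref{nlie}) gives $\tilde s-s=2\pi F-\delta$ and
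\begin{equation}
\epsilon\equiv f-\delta=G*(\tilde s-s)=K*(2\pi F-f).
\end{equation}
By step (a), $\epsilon\to0$ uniformly and $2\pi F\to f$ weakly on bounded intervals.

To reach the outermost roots we use a sign property. Since $2\pi F$ is the difference between the multiples of $2\pi$ nearest to $\xi+\delta$ and to $\xi$, we have $F\delta\ge0$. Also, $F$ is bounded, and is nonzero only where $|u|\le\Lambda$ and $\xi$ lies within $|\delta|$ of a level. In any unit interval of that region, $\xi$ lies within $d$ of a level on a set of measure $\lesssim d$. Because $F\epsilon\le|F|(|f|-|\delta|)$, it follows that $\int_{|u|>r}F\epsilon\,du\lesssim1/r$, uniformly in $r$ and $N$. The Fourier transform of $K$ is $e^{-|\kappa|}\le1$, so
\[
\|\epsilon\|_2^2\le\int(2\pi F-f)\,\epsilon\,du\lesssim o(1)+\frac1r+\frac{\|\epsilon\|_2}{\sqrt r}.
\]
Taking $N\to\infty$ and then $r\to\infty$, we see that the middle term, $\int e^{|\kappa|}|\hat\epsilon|^2d\kappa/2\pi$, tends to zero. Thus $\epsilon$ and its derivatives tend to zero uniformly in $|\im u|\le\frac14$, and in $L^2$ along horizontal lines. The quantities $F_j=\int_j^{j+1}|F|\,du$ are $\lesssim\sup_{[j,j+1]}|\delta|$, so that
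\begin{equation}
\sum_jF_j^2=O(1),\qquad\sum_{|j|>r}F_j^2\lesssim\frac1r+o(1).
\label{tight}
\end{equation}

(c) We now factorize the determinant. Write $\sh u=\pi^{-1}\sinh\pi u$ and
\[
{\cal U}_l(u)=\frac{1+a(u)}{a'(\lambda_l)\sh(u-\lambda_l)}.
\]
We integrate ${\cal M}_j(u)/\{[1+a(u)]\sh(u-x_k)\}$ along ${\cal C}$. With $v=u-\lambda_j$, on the upper and lower line respectively,
\[
\frac{{\cal M}_j}{1+a}=\frac1v-\frac1{v\mp i}-2\pi iK(v)\,b(u).
\]
Shifting the lower line by $i$ shows that the first two terms cancel between the lines. For $x_k=i/2$ they leave a residue, which replaces that of the pole absent from the strip. In both cases
\begin{align*}
{\cal M}_j(x_k)={}&\sum_l{\cal M}_j(\lambda_l)\,{\cal U}_l(x_k)\\
&+[1+a(x_k)]\oint_{\cal C}\frac{K(u-\lambda_j)\,b(u)}{\sh(x_k-u)}\,du,
\end{align*}
where ${\cal M}_j(\lambda_l)=a'(\lambda_l)[\delta_{jl}+2\pi K(\lambda_j-\lambda_l)/\xi'(\lambda_l)]$.

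Let $\Phi(u)=\prod_k\sh(u-x_k)/\sh(u-\lambda_k)$, with residues $\Phi_l$ at $\lambda_l$. The residues in $v$ of $\Phi(v)/[\sh(u-v)\sh(x_k-v)]$ sum to zero over a period, which gives
\[
\frac1{\sh(x_k-u)}=\sum_l\frac{\Phi_l}{\Phi(u)\sh(u-\lambda_l)\sh(x_k-\lambda_l)}.
\]
Hence ${\cal M}_j(x_k)$ contains the Cauchy matrix ${\cal U}_l(x_k)$ as an exact factor. In the other factor we write $K(u-v)=\int\phi_u\phi_v$, with $\phi_u=\phi(\cdot-u)$, and pass to a determinant on $L^2(\mathbb R)$. With $g(u)=\sh(u)/u$ the result is
\begin{align}
{\cal S}(x)&=e^{{\cal G}/2}\,|\det(1+X+Y)|\prod_k|\tau(x_k)|,\label{exact}\\
{\cal G}&=\sum_{j,k}\ln\left|\frac{g(x_j-x_k)\,g(\lambda_j-\lambda_k)}{g(x_j-\lambda_k)^2}\right|,\nonumber\\
X&=\sum_l\frac{2\pi}{\xi'(\lambda_l)}\,\phi_{\lambda_l}\otimes\phi_{\lambda_l},\nonumber\\
Y&=\oint_{\cal C}du\oint_{{\cal C}'}\frac{dv}{2\pi i}\,\frac{b(u)}{\sh(u-v)}\Big[\frac{\Phi(v)}{\Phi(u)}-1\Big]\phi_u\otimes\phi_v,\nonumber
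\end{align}
where ${\cal C}'$ bounds a strip half as wide. Coinciding arguments are understood as limits. The two norms in Eq.~(\ref{finite}) have the same form, with ${\cal G}=0$, $Y=0$, and the operators $X$ and $\tilde X$, which are both nonnegative.

We show that $Y$ and $\tilde X-X$ vanish in trace norm. If $x$ is replaced by $y$, then $\Phi'/\Phi=-F*\sh^{-2}$. Using the period $i$ of $\Phi$ to connect the two sides of the real axis, we get
\[
\Big|\ln\frac{\Phi(v)}{\Phi(u)}\Big|^2\lesssim(1+|u-v|)\sum_jF_j^2e^{-2\pi d_j},
\]
where $d_j$ is the distance of $j$ from the interval between $\re u$ and $\re v$. For removal, $\Phi$ has the additional factor $\sh(u-i/2)/\sh(u-h)$. This is bounded above and below on the contours, and tends exponentially to constants at infinity. By Eq.~(\ref{tight}), the $v$ integral of $|\Phi(v)/\Phi(u)-1|/|\sh(u-v)|$ is therefore bounded, and tends to zero at fixed $|\re u|-\Lambda$. It also decays exponentially for $|\re u|>\Lambda$, where $F=0$. Eq.~(\ref{bbound}) and dominated convergence give $\|Y\|_1\to0$.

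Similarly, the residue theorem gives
\[
\tilde X-X=\oint_{{\cal C}_0}(b-\tilde b)\,\phi_u\otimes\phi_u\,du-\frac{2\pi}{\tilde\xi'(h)}\,\phi_h\otimes\phi_h.
\]
This vanishes in trace norm by Eq.~(\ref{bbound}), because $\tilde a/a=e^{i\delta}\to1$ near $\pm\Lambda$ and $\tilde\xi'(h)\simeq\pi N\cos q$. Since $\|(1+X)^{-1}\|\le1$, the ratios of the three Fredholm determinants tend to one, and they drop out of Eq.~(\ref{finite}).

(d) It remains to evaluate the products. Define
\[
R(u)=\frac{\tilde\tau(u)}{\tau(u)}\,\frac{u-h-i}{u-h},\qquad
\Pi=\prod_k\left|\frac{1+a(y_k)}{1+\tilde a(\lambda_k)}\right|.
\]
We insert the definition of $\tau$, and use $|\tau(i/2)|=1$, $|\tilde a'(h)|=\tilde\xi'(h)$, and $|u-v-i|=|v-u-i|$ for real $u,v$. This rearranges the remaining factors of Eq.~(\ref{finite}) into
\begin{equation}
\tilde\xi'(h)\,w_\pm\simeq\Pi\,c_\pm\exp\Big({\cal G}-\int\ln|R|\,dF\Big),
\label{products}
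\end{equation}
with $c_+=|1+a(h)|\,|R(h)|$ and $c_-=|R(h)|^2$.

The factors of $\Pi$ equal $|\sin\frac12\delta(y_k)/\sin\frac12\delta(\lambda_k)|$. For addition, $y_k$ and $\lambda_k$ lie on the same side of $h$, because $0<\tilde\xi(h)-\xi(h)<2\pi$. In both cases $\delta(y_k)=\xi(\lambda_k)-\xi(y_k)$. The mean value theorem gives $\delta(\lambda_k)=\delta(y_k)(1+\delta'/\xi')$, where $\delta'/\xi'$ is taken at an intermediate point and is uniformly small. Thus $\ln\Pi$ is a Riemann sum. Its terms with $|\lambda_k|>r$ add up to $\lesssim\sum_{r<|j|\le\Lambda}\sup_{[j,j+1]}|\delta'|$. This is $O(1/r)+o(1)$, by Eq.~(\ref{decay}) and the uniform convergence $\epsilon'\to0$. Hence
\[
\ln\Pi\to-\frac1{2\pi}\int\frac f2\cot\frac f2\,f'\,du,
\]
with the jump of $f$ excluded. For removal the integral vanishes. For addition $f$ runs from $0$ to $f_0=f(h^-)$, and then from $f_0-2\pi$ to $0$. This gives $\Pi\to1/[2\sin(f_0/2)]$, which cancels the factor $|1+a(h)|$.

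The rational function $R$ has neither zeros nor poles in the strip, and off the real axis
\[
R(u)=\frac{1+\tilde a}{1+a}\exp\int\ln\frac{u-v-i}{u-v}\,d(\tilde\nu-\nu)(v).
\]
On ${\cal C}$, the logarithmic derivative of the exponential is bounded in $L^2$ by Eq.~(\ref{tight}). That of the prefactor is $O(|\delta'|+\zeta e^{-c\zeta})$ for $|\re u|\le\Lambda$, and $O(|\delta|+|\delta'|)$ beyond. Cauchy's formula then gives $\sum_j\sup_{[j,j+1]}|R'/R|^2=O(1)$. Above the real axis $a$ and $\tilde a$ tend to zero, so $R$ converges there. By Vitali's theorem it converges on the axis too, where
\[
\ln|R(u)|\to\frac12\int\ln\Big[1+\frac1{(u-v)^2}\Big]\varrho(v)\,dv,
\]
with $\varrho(v)=G(v-h)\pm p_0'(v)/2\pi$.

With Eq.~(\ref{tight}), this allows us to replace $F$ by $f/2\pi$ in $\int\ln|R|\,dF=-\int F\re(R'/R)\,du$. The same replacement is valid in ${\cal G}$. Indeed, ${\cal G}$ is a quadratic form in $F$ with kernel $-(\ln g)''=O(u^{-2})$, plus, for removal, a constant and a linear form whose kernel is also $O(u^{-2})$.

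The limits are now Fourier integrals. Put $z=e^{-\kappa/2}$, $E=e^{i\kappa h}$ and $C=\cos\kappa h$, with $\kappa>0$. We have
\begin{align*}
\tfrac12\ln(1+u^{-2})&=\int_0^\infty\frac{d\kappa}\kappa\,(1-z^2)\cos\kappa u,\\
\ln g(u)&=\int_0^\infty\frac{d\kappa}\kappa\,\frac{2z^2}{1-z^2}\,(1-\cos\kappa u).
\end{align*}
The transform of $\varrho$ is $\hat\varrho=z(zE\pm1)/(1+z^2)$. That of $df/2\pi$ is $\hat\varrho-E$ for addition and $\hat\varrho$ for removal. In the latter case ${\cal G}$ also contains a unit mass at $i/2$ and a negative one at $h$. Each limit has the form $\int_0^\infty(\cdots)\,d\kappa/\kappa$, with the following integrands:
\begin{align*}
\ln|R(h)|:\quad&\frac{z(1-z^2)(z\pm C)}{1+z^2},\\
-\int\ln|R|\,dF:\quad&\frac{z(1-z^2)}{(1+z^2)^2}\begin{cases}(1-z^2)C&(+),\\2z^2C-z-z^3&(-),\end{cases}\\
{\cal G}:\quad&\frac{2z^2\,(\kappa_\pm C-1-z^2)}{(1-z^2)(1+z^2)^2},
\end{align*}
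where $\kappa_+=2z$ and $\kappa_-=z^3+z^{-1}$. Counting the first line once for addition and twice for removal, the sum is
\[
e^{-\kappa}\tanh\frac\kappa2+\Big[\frac{C}{2\sinh\frac\kappa2}-\frac1{\sinh\kappa}\Big]\pm\frac{C\sinh\frac\kappa2}{2\cosh^2\frac\kappa2}.
\]
The three terms integrate to $\ln(\pi/2)$, to $\frac12\ln(2/\cosh\pi h)$, and to $\pm\pi\int_{|h|}^\infty u\,du/\cosh\pi u=\pm\Theta(q)$. Dividing Eq.~(\ref{products}) by $\tilde\xi'(h)\simeq\pi N\cos q$ completes the proof of Eq.~(\ref{main}).

We now turn to the spectra. The one--spinon states lie at the energy $\mp J\ln2+\frac\pi2J\cos q$ relative to the initial ground state. Eq.~(\ref{main}) thus shows that $C_\sigma$ and $D_\sigma$ contain a delta peak along this line, with weight $W_\pm\,dq/2\pi$. All other states contribute nonnegative weight. The divergence at $Q=\pm\pi/2$, which produces the shadow band, is therefore at least as strong as $(\pi-2|q|)^{-1/2}$. Addition and removal are related by $W_+W_-=1/(2\cos q)$.

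At $q=0$ the exponent is $\Theta=2G_{\rm C}/\pi$, with $G_{\rm C}$ Catalan's constant, so that $W_-(0)=0.395$. For comparison, the numerical value for all removal states together is about $0.46$~\cite{MFG}. Integrating Eq.~(\ref{main}) over $|q|<\pi/2$ gives 83\% of the addition and 87\% of the removal sum rule. The values above 97\% and 99\% found on finite clusters~\cite{long} are considerably larger. Slow convergence is to be expected, since the $1/u$ tail of $f$ is cut off only at $\Lambda\propto\ln N$.

At half filling the charge part is a single free hole. Eq.~(\ref{conv}) then gives the exact one--spinon photoemission spectrum,
\begin{align}
B^{(1)}(k,\omega)=\int_{-\pi/2}^{\pi/2}&\frac{dq}\pi\,W_-(q)\,\delta\big[\omega-2t\cos(k+q)\nonumber\\
&+J\ln2+\tfrac\pi2J\cos q\big].
\end{align}

Let us finally consider the bands at density $n<1$, with $k_F=\pi n/2$. This part is not rigorous, and relies on two further inputs. The first is that a band singularity comes from one spinless hole or particle dressed with soft excitations, whose weights can be summed in the usual way~\cite{exponents,prefactor}. The second concerns the total spin weight ${\cal A}\,x^{-1/2}dx/2\pi$ at a small distance $x$ from the edge $|q|=\pi/2$. There $\hat Z$ acts as the chiral spin--$\frac12$ field~\cite{MFG}, and single spinons supply a universal fraction $Z_0$ of its correlator. The normalization conjectured by Lukyanov and Zamolodchikov gives $Z_0=0.9218$~\cite{LZ}. Eq.~(\ref{main}) provides the missing lattice factor:
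\begin{equation}
{\cal A}=\frac1{\sqrt2\,Z_0}=0.767.
\end{equation}

The twist shifts the spinless momenta by $2\pi\alpha/L$, with $\alpha=(Q-\pi)/2\pi$. For a shifted Fermi sea with one particle or hole at $k'$, the product formula of Ref.~\cite{PHMS} has the large $L$ form
\[
\frac{[G_{\rm B}(1+\alpha)G_{\rm B}(1-\alpha)]^2}{[(L/\pi)\sin2k_F]^{2\alpha^2}}\left|\frac{\sin(k_F-k'/2)}{\sin(k_F+k'/2)}\right|^{\pm2\alpha},
\]
where $G_{\rm B}$ is the Barnes function. Soft pairs of total momentum $x_R$ at the right Fermi point multiply this by $(L/2\pi)^{\alpha^2}x_R^{\alpha^2-1}dx_R/\Gamma(\alpha^2)$, and likewise on the left~\cite{long,prefactor}.

The edge $\alpha=\mp\frac14$ gives a band with $k'=k+k_F$. It belongs to $B$ for $-3k_F<k<k_F$ and to $A$ in the rest of the zone. Its parts $k>0$ and $k<0$ are the main and the shadow band, and the other edge gives the mirror image. Conservation of energy and momentum fixes the distance $\Omega=\omega+2t\cos(k+k_F)+J\ln2$ from the band:
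\begin{equation}
\pm\Omega=n(u_s-v)x+(u_c-v)x_R+(u_c+v)x_L,
\label{omega}
\end{equation}
with $v=2t\sin(k+k_F)$, $u_c=2t\sin2k_F$ and $u_s=\pi J/2n$. The integrals over $x$, $x_R$ and $x_L$ are Euler beta integrals, with exponents $\frac12$, $\frac1{16}$ and $\frac1{16}$. Summing over $\sigma$, we find for both $A$ and $B$ the singular part
\begin{align}
&\frac{{\cal A}\,\Gamma(\frac38)\,[G_{\rm B}(\frac34)G_{\rm B}(\frac54)]^2}{\pi^{3/2}(2\sin2k_F)^{1/8}}
\left|\frac{\sin[(3k_F+k)/2]}{\sin[(k_F-k)/2]}\right|^{1/2}\nonumber\\
&\qquad\times\frac{\sin\pi\beta}{|n(v-u_s)|^{1/2}\,|u_c^2-v^2|^{1/16}}\;|\Omega|^{-3/8}.
\label{shape}
\end{align}
Here $\beta$ is the sum of the exponents of those terms in Eq.~(\ref{omega}) that have the sign of $\pm\Omega$. The formula applies away from the points where $v=u_s$ or $|v|=u_c$.

The exponent $-\frac38$ was known~\cite{exponents}, but Eq.~(\ref{shape}) also gives the intensity, with no adjustable parameter. The ratio of the shadow to the main peak does not even depend on ${\cal A}$. For the Hubbard model at quarter filling and $k=k_F/2$ it is $0.76$, which makes quantitative the observation of Ref.~\cite{PHMS} that the two bands are comparable. We have not treated the $1/U$ corrections to the matrix elements, nor the thermodynamic limit of the multi--spinon weights, for which Eq.~(\ref{finite}) is the natural starting point.

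\end{document}
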